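\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\up}[1]{{}^{*}{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Pythagoras numbers for infinite abelian fields]{Pythagoras numbers for infinite abelian fields and their finite extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
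\begin{abstract}
We prove that the ring of integers of every real abelian field of infinite degree has infinite Pythagoras number, and that this remains true in every totally real finite extension of such a field. This answers a question of Daans, Gajovi\'c, Man and Yatsyna on cyclotomic fields, and includes their conjecture on multiquadratic fields.
\end{abstract}
\maketitle

\section{Introduction}

By Lagrange's theorem, four squares suffice to represent any positive integer. By a theorem of Siegel \cite{Sie21}, they also suffice for any totally positive element of a field that is algebraic over $\Q$. No such uniform bound survives if only squares of algebraic integers are allowed. To measure this, one defines the \emph{length} of a sum of squares in a commutative ring $R$ as the least number of squares of elements of $R$ that add up to it. The \emph{Pythagoras number} $P(R)\in\N\cup\{\infty\}$ is the supremum of these lengths.

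For rings of integers $\OO_K$, the interesting case is that of totally real fields $K$. If $K$ is a number field, then $P(\OO_K)$ is bounded in terms of $[K:\Q]$ \cite{KY}, and Scharlau \cite{Sch} showed that it can be arbitrarily large. Fields of infinite degree were studied by Daans, Gajovi\'c, Man and Yatsyna \cite{DGMY}. They gave examples with $P(\OO_K)=1$, $2$ and $3$, and they proved that $P(\OO_K)=\infty$ for two families of abelian fields:
\begin{itemize}
\item real multiquadratic fields containing $\sqrt p$ for infinitely many primes $p\equiv1\pmod 4$ \cite[Theorem~1.1]{DGMY};
\item the maximal real subfield of the field of all $p$-power roots of unity, for a prime $p\equiv 1\pmod 4$ \cite[Theorem~1.2]{DGMY}. They remark that the other primes can be treated similarly.
\end{itemize}
Both proofs use explicit integral bases. They conjectured that the first result extends to all infinite real multiquadratic fields, and they asked whether $P(\OO_K)$ can be finite for any infinite real cyclotomic field \cite[Section~4]{DGMY}.

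In this paper we remove all restrictions on the abelian field, and we allow an arbitrary totally real finite extension on top of it. By an \emph{abelian field} we mean a subfield of $\Qab$, the field generated by all roots of unity.

\begin{thm}\label{thm:main}
Let $K$ be a totally real field of infinite degree over $\Q$ which is abelian or, more generally, a finite extension of an abelian field. Then $P(\OO_K)=\infty$.
\end{thm}

Equivalently, if $F$ is any number field, then a totally real subfield $K$ of $F\Qab$ has $P(\OO_K)<\infty$ if and only if it is a number field. The theorem applies, for example, to the maximal real subfield of $\Qab$, to the cyclotomic $\Z_p$-extension of every totally real number field, and to the field $\Q(\sqrt{pq}\mid p\ne q\text{ prime})$, which was singled out in \cite{DGMY} as being beyond the method used there. Note that $P(\OO_K)$ is not monotone in $K$, so the theorem does not reduce to the case of the largest field.

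One ingredient of the proof holds for all totally real fields. For an algebraic number $x$, let $M(x)$ be the mean of $|x'|^2$ over the conjugates $x'$ of $x$, and put
\[
b_K(X)=\#\{x\in\OO_K\mid M(x)\le X\}\in\N\cup\{\infty\}.
\]

\begin{thm}\label{thm:growth}
Let $K$ be a totally real field of infinite degree over $\Q$. If
\[
\liminf_{X\to\infty}\frac{\log b_K(X)}{X}=0,
\]
then $P(\OO_K)=\infty$.
\end{thm}

The proof of Theorem~\ref{thm:main} splits into three cases. If $b_K(X)$ is infinite for some $X$, then small integers of $K$ behave like real trigonometric polynomials, and we bound lengths from below by the rank of a Hessian (Section~\ref{sec:many}). Otherwise, the argument depends on the subfields of $K$ of prime power conductor (Section~\ref{sec:abelian}). If their degrees are unbounded, we use Gaussian periods to increase lengths. If their degrees are bounded, we show that Theorem~\ref{thm:growth} applies, with the help of the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}.

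The idea of increasing the length by adding the square of a new integer of nearly minimal size goes back to Scharlau \cite{Sch}. It is also used in \cite{DGMY}, as is the reduction of a representation modulo $2$. Our description of small cyclotomic integers rests on work of Cassels \cite{Cas}, Loxton \cite{Lox} and Mann \cite{Man}. Using Loxton's theorem to pass to functions on a torus is an idea of Dvornicich and Zannier \cite{DZ}; see \cite{BDKM} for a recent classification of small cyclotomic integers along these lines.

\section{Small cyclotomic integers}

We view $\Qbar$ as a subfield of $\CC$ and write $\zeta_N=e^{2\pi i/N}$. We denote by $\mu$, $\mu_N$ and $\mu_{p^\infty}$ the groups of all roots of unity, of the $N$-th roots of unity, and of the roots of unity of $p$-power order. Let $\tr(x)$ be the mean of the conjugates of $x\in\Qbar$.

The function $M$ is a Galois-invariant positive definite quadratic form on the $\Q$-vector space $\Qbar$. By the inequality of arithmetic and geometric means, $M(x)\ge1$ for every nonzero algebraic integer $x$. For totally real numbers $y_j$ we have
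\[
\tr(y_1^2+\dots+y_m^2)=M(y_1)+\dots+M(y_m).
\]
If $F$ is a totally real Galois number field, then complex conjugation is central in $\Gal(F\Qab/\Q)$, so that $M(x)=\tr(x\bar x)$ for $x\in F\Qab$.

\begin{lem}\label{lem:finite}
Let $K/K_0$ be an extension of subfields of $\Qbar$ of finite degree $g$. There are $\omega_1,\dots,\omega_g\in K$ and $C>0$ such that every $x\in\OO_K$ can be written as $x=\sum_i\beta_i\omega_i$ with $\beta_i\in\OO_{K_0}$ and $M(\beta_i)\le CM(x)$. In particular, $b_K(X)\le b_{K_0}(CX)^g$.
\end{lem}
\begin{proof}
Choose a basis $\alpha_1,\dots,\alpha_g\in\OO_K$ of $K/K_0$, let $(\omega_i)$ be the dual basis for the trace form, and put $\beta_i=\Tr_{K/K_0}(\alpha_ix)$. If $A$ bounds the absolute values of all conjugates of all $\alpha_i$, then the triangle inequality for $\sqrt M$ gives $M(\beta_i)\le g^2A^2M(x)$.
\end{proof}

The next lemma is a form of the identities of Cassels \cite{Cas}.

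\begin{lem}\label{lem:cassels}
Let $F$ be a totally real Galois number field, let $p$ be a prime that is unramified in $F$, and let $\Omega=F(\zeta_N\mid p\nmid N)$. Let $y$ be an integer of $F\Qab$.
\begin{enumerate}
\item We can write $y$ as a finite sum $\sum_{\xi\in\mu_{p^\infty}}y_\xi\xi$ with $y_\xi\in\OO_\Omega$. Two such sums are equal if and only if the difference of their coefficients is constant on each coset of $\mu_p$.
\item We have $M(y)=\sum_C M_C(y)$, where $C$ runs over the cosets of $\mu_p$ in $\mu_{p^\infty}$ and
\[
M_C(y)=\frac1{p-1}\sum_{\{\xi,\xi'\}\subseteq C}M(y_\xi-y_{\xi'}).
\]
\item By subtracting one of the coefficients on a coset $C$ from all coefficients on $C$, we can arrange that at most $2M_C(y)$ of them are nonzero. We then have
\[
M_C(y)\ge\frac{p-2M_C(y)}{p-1}\sum_{\xi\in C}M(y_\xi).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The field $\Omega$ is unramified at $p$, while $\Q(\mu_{p^\infty})$ is totally ramified at $p$ and unramified at the other primes. So the two fields are linearly disjoint, and the ring of integers of their compositum is $\OO_\Omega\otimes\Z[\mu_{p^\infty}]$. The relations in $\Z[\mu_{p^\infty}]$ are generated by the sums over cosets of $\mu_p$, which gives (1).

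By linear disjointness, $\tr(y\bar y)=\sum_{\xi,\xi'}\tr(y_\xi\overline{y_{\xi'}})\tr(\xi/\xi')$. The last factor is $1$, $-1/(p-1)$ or $0$ according as $\xi/\xi'$ has order $1$, order $p$ or larger order. Rearranging gives (2).

At most $(p-1)M_C(y)$ pairs in $C$ have different coefficients, so some $\xi\in C$ belongs to at most $2M_C(y)$ such pairs. We subtract $y_\xi$. The inequality in (3) follows by keeping only those pairs in which one coefficient is zero.
\end{proof}

We need a qualitative version of Loxton's theorem \cite{Lox}. Since that theorem is usually quoted for the largest conjugate rather than for $M$, we recall the argument.

\begin{lem}\label{lem:loxton}
For every $X$ there is a number $L(X)$ such that every integer $\beta\in\Qab$ with $M(\beta)\le X$ is a sum of at most $L(X)$ roots of unity.
\end{lem}
\begin{proof}
For $X<1$ we have $\beta=0$. Let $X\ge1$, and suppose that $L(X-\frac12)$ exists. Choose an integer $p_0>2X$ such that $X(p-1)/(p-2X)\le X+\frac12$ for all $p>p_0$. Multiply $\beta\ne0$ by a root of unity so that $\beta\in\Z[\zeta_N]$ with $N$ as small as possible. Only finitely many $\beta$ have $N\mid p_0!$, so we may assume that $N$ has a prime factor $p$ with $p^2\mid N$ or $p>p_0$.

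If $p^2\mid N$, then $\beta=\sum_{i=0}^{p-1}\beta_i\zeta_N^i$ with $\beta_i\in\Z[\zeta_{N/p}]$. The terms are orthogonal, so $\sum M(\beta_i)\le X$. Otherwise, Lemma~\ref{lem:cassels}(3) gives $\beta=\sum_{i=0}^{p-1}\beta_i\zeta_p^i$ with $\beta_i\in\Z[\zeta_{N/p}]$ and $\sum M(\beta_i)\le X+\frac12$. In both cases at least two of the $\beta_i$ are nonzero, by the minimality of $N$. Hence $M(\beta_i)\le X-\frac12$ for all $i$, and $\beta$ is a sum of at most $(X+\frac12)L(X-\frac12)$ roots of unity.
\end{proof}

In the next two sections we treat sequences of algebraic numbers as single transcendental elements. Fix a nonprincipal ultrafilter on $\N$. For $A\subseteq\CC$, let $\up A$ be the set of sequences in $A$, where two sequences are identified if they agree on a set in the ultrafilter. Then $\up\CC$ is a field containing $\CC$ as the constant sequences, and $\up\R$ is an ordered field. We extend $M$, $\tr$ and complex conjugation termwise. An element of $\up\R$ is \emph{bounded} if its absolute value is less than some real number. A sequence that takes finitely many values is identified with a constant. In particular, if $K\subseteq\Qbar$, then every element of $\up K\setminus K$ is transcendental over $\Qbar$.

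\section{Fields with many small integers}\label{sec:many}

This section treats the first case of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:many}
Let $K$ be a totally real finite extension of an abelian field. If $b_K(X)=\infty$ for some $X$, then $P(\OO_K)=\infty$.
\end{prop}

The torsion subgroup of $\up\mu$ is $\mu$. As $\mu$ is divisible, we may write $\up\mu=\mu\times\Gamma$ with $\Gamma$ torsion-free.

\begin{lem}\label{lem:mann}
The elements of $\Gamma$ are linearly independent over $\Qbar$. Thus the subring of $\up\CC$ generated by $\Qbar$ and $\up\mu$ is the group algebra $\Qbar[\Gamma]$.
\end{lem}
\begin{proof}
Mann's theorem \cite{Man} implies the following: if $n$ roots of unity satisfy a linear relation with nonzero rational coefficients, and no proper nonempty subsum vanishes, then all their ratios lie in $\mu_{n!}$. Applied termwise, this holds for elements of $\up\mu$ too.

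Suppose that $\sum c_\gamma\gamma=0$ is a nontrivial relation. Applying a suitable $\Qab$-linear map $\Qbar\to\Qab$ termwise, we obtain a nontrivial relation with $c_\gamma\in\Qab$. Expand the $c_\gamma$ in a $\Q$-basis of $\Qab$ consisting of roots of unity $\xi$. This gives a nontrivial rational relation among the products $\xi\gamma$. By Mann's theorem, a minimal vanishing subsum involves only one $\gamma$. This contradicts the linear independence of the $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
Suppose that $P(\OO_K)=m<\infty$, and let
\[
R=\{x\in\up{\OO_K}\mid M(x)\text{ is bounded}\}.
\]
By Lemmas~\ref{lem:finite} and~\ref{lem:loxton}, an element of $R$ is represented by a sequence whose terms have the form $\sum\beta_i\omega_i$, where the $\omega_i$ are fixed and each $\beta_i$ is a sum of boundedly many roots of unity. This has two consequences. First, $R\subseteq\Qbar[\Gamma]$. Second, all conjugates of all terms of the sequence are uniformly bounded, so $R$ is a ring. A sum of squares $t$ in $R$ is termwise a sum of $m$ squares, say $t=\sum g_j^2$, and $M(g_j)\le\tr(t)$ shows that $g_j\in R$. Hence $P(R)\le m$.

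Let $\Gamma_0\subseteq\Gamma$ be a finitely generated subgroup. To $f=\sum c_\gamma\gamma\in\Qbar[\Gamma_0]$ we attach the function
\[
\Hom(\Gamma_0,\R)\to\CC,\qquad \theta\mapsto\sum c_\gamma e^{i\theta(\gamma)}.
\]
This is compatible with sums and products. If $f\in R$, then $f$ is fixed by complex conjugation. By Lemma~\ref{lem:mann} this means that $c_{\gamma^{-1}}=\overline{c_\gamma}$, so the function is real-valued.

Put $n=m+1$, and let $B$ be an infinite subset of $\OO_K$ on which $M$ is bounded. Enumerate the nonzero polynomials in $n$ variables over $\Qbar$, and for each $l$ choose a point of $B^n$ at which the first $l$ of them do not vanish. This sequence of points defines elements $f_1,\dots,f_n\in R$ that are algebraically independent over $\Qbar$. They lie in $\Qbar[\Gamma_0]$ for some $\Gamma_0\cong\Z^r$, so they are Laurent polynomials in variables $z_1,\dots,z_r$. By the Jacobian criterion, some $n\times n$ minor of $(z_l\,\partial f_j/\partial z_l)$ is a nonzero Laurent polynomial. It therefore does not vanish identically on the torus $|z_1|=\dots=|z_r|=1$. Thus
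\[
f=(f_1,\dots,f_n)\colon\Hom(\Gamma_0,\R)\to\R^n
\]
is a submersion on a nonempty open set. The image of this set is open, so the set contains a point $\theta_0$ with $f(\theta_0)=(a_1/q,\dots,a_n/q)$ for some $a_j\in\Z$ and $q\in\N$.

Since $P(R)\le m$, there are $g_1,\dots,g_m\in R$ with
\begin{equation}\label{eq:hessian}
\sum_{j=1}^n(qf_j-a_j)^2=\sum_{j=1}^m g_j^2 .
\end{equation}
Choose a finitely generated group $\Gamma_1$ with $\Gamma_0\subseteq\Gamma_1\subseteq\Gamma$ and $g_j\in\Qbar[\Gamma_1]$ for all $j$. The linear map $\Hom(\Gamma_1,\R)\to\Hom(\Gamma_0,\R)$ is onto, so $f$ is still a submersion at a preimage $\theta_1$ of $\theta_0$. The left-hand side of \eqref{eq:hessian} vanishes at $\theta_1$, and hence so do all the real-valued functions $g_j$. Comparing the terms of order two at $\theta_1$ gives an equality of quadratic forms
\[
q^2\sum_{j=1}^n(df_j)^2=\sum_{j=1}^m(dg_j)^2 .
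\]
The form on the left has rank $m+1$ and the form on the right has rank at most $m$, a contradiction.
\end{proof}

\section{Fields with few small integers}

Here we prove Theorem~\ref{thm:growth}. Let $s$ have maximal length, and let $v$ be an integer of nearly minimal size outside a large subfield. Writing $s+v^2$ with the same number of squares as $s$ produces another such integer, of the form $\sqrt{v^2+c}$ with $c\ne0$ small. We shall alternate this operation with translations, and we first show that the two operations satisfy no relations. This is a simple statement of the same kind as the freeness theorems of White \cite{Whi} and Cohen \cite{Coh}.

\begin{lem}\label{lem:tower}
Let $v_0,\dots,v_n$ lie in a field containing $\Qbar$, where $n\ge1$ and $v_0$ is transcendental. Suppose that
\[
v_{i+1}^2=(v_i+a_i)^2+c_i\qquad(0\le i<n)
\]
with nonzero $a_i,c_i\in\Qbar$. Then $v_n\notin\Qbar(v_0,\dots,v_{n-1})$.
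\end{lem}
\begin{proof}
Let $F_i=\Qbar(v_0,\dots,v_i)$, a function field in one variable, and put $c_{-1}=0$. We show by induction on $i$ that $v_i-w$ has a zero of odd order in $F_i$ for every $w\in\Qbar$ with $w^2\ne c_{i-1}$. The induction step will also show that $F_{i+1}\ne F_i$. The case $i=0$ is clear.

Assume the claim for some $i<n$, and let $w^2\ne c_i$. Write $w^2-c_i=\delta^2$, so that
\[
v_{i+1}^2-w^2=(v_i+a_i-\delta)(v_i+a_i+\delta).
\]
Since $a_i\delta\ne0$, the numbers $(a_i\pm\delta)^2$ are different, so one of them differs from $c_{i-1}$. The two factors have no common zero. Hence $v_{i+1}^2-w^2$ has a zero of odd order at some place $\mathfrak p$ of $F_i$.

We may take $w=0$, because $c_i\ne0$. This shows that $F_{i+1}/F_i$ is quadratic and ramified at the corresponding place $\mathfrak p$, and that $v_{i+1}$ has a zero of odd order above it. For $w\ne0$, the place $\mathfrak p$ splits into two places, at which $v_{i+1}$ takes the values $w$ and $-w$. At the first of them, $v_{i+1}-w$ has a zero of odd order.
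\end{proof}

Let $K$ be a subfield of $\Qbar$. For $v\in\up K\setminus K$, put
\[
[v]=(v+K)\cup(-v+K),\qquad \langle v\rangle=v^2+K .
\]
We define a bipartite graph $\mathcal G$ whose two kinds of vertices are the sets $[v]$ and the sets $\langle v\rangle$. It has one edge for each pair $\pm v$, and this edge joins $[v]$ to $\langle v\rangle$.

\begin{lem}\label{lem:forest}
The graph $\mathcal G$ has no cycles.
\end{lem}
\begin{proof}
A cycle consists of distinct edges $\pm v_0,\pm w_0,\dots,\pm v_{n-1},\pm w_{n-1}$ with $[v_i]=[w_i]$ and $\langle w_i\rangle=\langle v_{i+1}\rangle$, where $n\ge1$ and $v_n=v_0$. After changing the signs of the $w_i$, we have $w_i=v_i+a_i$ and $v_{i+1}^2=w_i^2+c_i$ with $a_i,c_i\in K$. These constants are nonzero, because consecutive edges are distinct. Now $v_n=v_0$ contradicts Lemma~\ref{lem:tower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
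The hypothesis implies that $b_K(X)$ is finite for all $X$. Hence every $x\in\up{\OO_K}$ with $M(x)$ bounded lies in $\OO_K$. Suppose that $P(\OO_K)=m<\infty$. Choose $s\in\OO_K$ of length $m$, and put $C=36+\tr(s)$. By the hypothesis, there is an $n\in\N$ with
\begin{equation}\label{eq:n}
b_K(Cn)^m<2^n .
\end{equation}

Write $K$ as an increasing union of number fields $E_l$. For each $l$, choose $u_l\in\OO_K\setminus E_l$ with $M(u_l)$ minimal and $\tr(u_l)\le0$; the second condition can be met by changing the sign. Let $u\in\up{\OO_K}$ be the class of $(u_l)$, and let $E\subseteq\up K$ be the field of classes of sequences $(x_l)$ with $x_l\in E_l$. Then $K\subseteq E$ and $u\notin E$. In particular $U=M(u)$ is not bounded. Moreover,
\begin{equation}\label{eq:min}
M(x)\ge U\qquad\text{for all }x\in\up{\OO_K}\setminus E .
\end{equation}

Call $v\in\up{\OO_K}\setminus E$ \emph{almost minimal} if $M(v)-U$ is bounded and $\tr(v)\le0$. Let $v$ be almost minimal. Since $v\notin E$, at most one $a\in\Z$ has $(v+a)^2\in E$. So we can pick two values $a\in\{2,4,6\}$ with $(v+a)^2\notin E$. For each of them, choose a representation
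\[
s+(v+a)^2=y_1^2+\dots+y_m^2,\qquad y_j\in\up{\OO_K}.
\]
Here $\sum M(y_j)\le M(v)+C<2U$. By \eqref{eq:min}, exactly one $y_j$ lies outside $E$. We call it $v'$, and choose its sign so that $\tr(v')\le0$. The other $y_j$ have $M(y_j)\le M(v)-U+C$, so they lie in $\OO_K$. Let $r$ be the sum of their squares. As $s$ has length $m$, we have $r\ne s$. Thus $v'$ is almost minimal, and
\begin{equation}\label{eq:step}
v'^2=(v+a)^2+(s-r),\qquad s-r\ne0,\qquad M(v')+\tr(r)\le M(v)+C .
\end{equation}
Since $a$ is even, we also have $v'^2\equiv v^2+s-r\pmod 4$.

Starting from $v_0=u$ and repeating this step $n$ times, with two choices of $a$ each time, we obtain $2^n$ chains $v_0,v_1,\dots,v_n$ with parameters $a_i$ and $r_i$. Each chain gives a walk in $\mathcal G$ from $[u]$ to $[v_n]$, along the edges
\[
\pm(v_0+a_0),\ \pm v_1,\ \pm(v_1+a_1),\ \pm v_2,\ \dots,\ \pm v_n .
\]
Consecutive edges are distinct, since $a_i\ne0$, $r_i\ne s$ and $v_i\notin K$. Different chains give different walks, as one sees at the first step where the choices of $a$ differ. By Lemma~\ref{lem:forest}, the $2^n$ vertices $[v_n]$ are therefore distinct.

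On the other hand, put $\rho=r_0+\dots+r_{n-1}\in\OO_K$. By \eqref{eq:step},
\[
M(v_n)+\tr(\rho)\le U+Cn,\qquad v_n^2\equiv u^2+ns-\rho\pmod 4 .
\]
So $\rho$ is a sum of squares in $\OO_K$ with $\tr(\rho)\le Cn$. It is then a sum of $m$ squares of integers $y$ with $M(y)\le Cn$, and so it takes at most $b_K(Cn)^m$ values. By \eqref{eq:n}, two different chains have the same $\rho$. Their end points $v$ and $w$ satisfy $v^2\equiv w^2\pmod4$. The elements $z_\pm=(v\pm w)/2$ are the roots of $T^2-vT+(v^2-w^2)/4$, so they lie in $\up{\OO_K}$. We have
\[
M(z_+)+M(z_-)=\tfrac12\bigl(M(v)+M(w)\bigr)\le U+Cn .
\]
As $z_++z_-=v\notin E$, one of $z_\pm$ lies outside $E$. By \eqref{eq:min}, the other has $M\le Cn$, and so it lies in $K$. Hence $[v]=[w]$, a contradiction.
\end{proof}

\section{Subfields of prime power conductor}\label{sec:abelian}

For a field $K\subseteq\Qbar$, a prime $p$ and $N\in\N$, we put
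\[
D_p(K)=[K\cap\Q(\mu_{p^\infty}):\Q]\in\N\cup\{\infty\},\qquad h_N=[K(\zeta_N):K].
\]
The remaining two cases of Theorem~\ref{thm:main} are distinguished by whether the degrees $D_p(K)$ have a common finite bound.

\subsection{Unbounded degrees}

\begin{prop}\label{prop:unbounded}
Let $K$ be a totally real finite extension of an abelian field. Suppose that $b_K(X)<\infty$ for all $X$ and that $\sup_pD_p(K)=\infty$. Then $P(\OO_K)=\infty$.
\end{prop}

We begin by choosing a prime. Each $D_p(K)$ is finite. Indeed, a closed subgroup of infinite index in $\Z_p^\times$ is finite, so otherwise $K(\mu_{p^\infty})$ would be a finite extension of $K$ containing infinitely many roots of unity, contrary to Lemma~\ref{lem:finite}. Hence $D_p(K)\ge100$ for infinitely many $p$. Also, $h_p\to\infty$ as $p\to\infty$. For the element $x_p=\Tr_{K(\zeta_p)/K}(\zeta_p)\in\OO_K$ has $M(x_p)\le h_p^2$ and $\tr(x_p)=-h_p/(p-1)$, so infinitely many primes with $h_p$ bounded would give infinitely many integers of bounded size.

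Choose a totally real Galois number field $F$ with $K\subseteq F\Qab$. Let $p$ be a prime that is unramified in $F$, with
\[
D_p(K)\ge100\qquad\text{and}\qquad k:=h_p\ge100 .
\]
By the above, we can take $k$ as large as we like. Note that $p>k$. We use the notation of Lemma~\ref{lem:cassels}.

The group $G=\Gal(F\Qab/K)$ preserves $\Omega$. It acts on $\mu_{p^\infty}$ through a subgroup $H_0\times H_1$ of $\Z_p^\times$ of index $D_p(K)$, where $H_0$ has order $k$ and $H_1\subseteq1+p\Z_p$. The size of every $G$-orbit on $\mu_{p^\infty}\setminus\{1\}$ is a multiple of $k$, and the same holds for the orbits on the cosets $C\ne\mu_p$. As $D_p(K)\ge100$, at least one of the following cases occurs, and we fix one that does.
\begin{itemize}
\item[(a)] $k\le(p-1)/100$. We put $\xi_0=\zeta_p$ and $Z=\{1\}$.
\item[(b)] $H_1\subseteq1+p^2\Z_p$. We put $\xi_0=\zeta_{p^2}$ and $Z=\mu_p$.
\end{itemize}
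In both cases the orbit $G\xi_0$ has $k$ elements. In case (b) they lie in different cosets of $\mu_p$. We set
\[
\eta=\sum_{\xi\in G\xi_0}\xi\in\OO_K,\qquad E=K\cap\Omega(Z).
\]
Then $\tr(\eta)\le0$, and $M(\eta)\le k$ by Lemma~\ref{lem:cassels}(2).

Call an expansion $y=\sum y_\xi\xi$ \emph{reduced} if every coset $C\not\subseteq Z$ carries at most $(p-1)/25$ nonzero coefficients. By Lemma~\ref{lem:cassels}(1), the coefficients of a reduced expansion on these cosets are determined by $y$. The sum defining $\eta$ is reduced, and so is every expansion supported on $Z$. The conjugates of $\eta$ over $\Omega(Z)$ are the sums over $(p-1)/k$ different orbits in case (a), and over $p$ different orbits in case (b). These sums are reduced, and hence distinct. It follows that
\begin{equation}\label{eq:indep}
1,\ \eta,\ \eta^2\text{ are linearly independent over }E .
\end{equation}

\begin{lem}\label{lem:reduced}
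Let $y\in\OO_K$ with $M(y)\le2k$.
\begin{enumerate}
\item The element $y$ has a reduced expansion. It satisfies $y_{\sigma\xi}=\sigma(y_\xi)$ for $\sigma\in G$ and $\xi\notin Z$. If $y^\sharp=\sum_{\xi\notin Z}y_\xi\xi$, then $y-y^\sharp\in\OO_E$.
\item If $y\notin E$, then $M(y)\ge\frac{24}{25}k$.
\item As $y$ runs over the elements of $\OO_K$ such that $M(y)\le\frac{101}{100}k$ and $(y-\eta-\gamma)^2\in2\OO_K$ for some $\gamma\in\OO_E$, the element $y^\sharp$ takes at most four values.
\end{enumerate}
\end{lem}
\begin{proof}
For $C\not\subseteq Z$ we have $M_C(y)\le(p-1)/50$. In case (a) this follows from $M(y)\le2k$. In case (b) the coset $C$ has at least $k$ conjugates $\sigma C$, and $M_{\sigma C}(y)=M_C(y)$, so $M_C(y)\le2$. Now Lemma~\ref{lem:cassels}(3) gives a reduced expansion, and
\begin{equation}\label{eq:mass}
M(y)\ge\frac{24}{25}\sum_{\xi\notin Z}M(y_\xi).
\end{equation}
Applying $\sigma\in G$ gives another reduced expansion of $y$, so $y_{\sigma\xi}=\sigma(y_\xi)$ for $\xi\notin Z$. Hence $y^\sharp\in K$, and (1) follows. If $y\notin E$, then $y^\sharp\ne0$, and its support contains a whole orbit. So \eqref{eq:mass} gives (2).

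Now we prove (3). The algebraic integer $y-\eta-\gamma$ is divisible by $\sqrt2\in\Omega$. By Lemma~\ref{lem:cassels}(1), in any expansion of it, any two coefficients in the same coset are congruent modulo $\sqrt2$. This integer is the sum of $y^\sharp-\eta$ and an element of $\OO_E$, and the latter has an expansion supported on $Z$. The coset of $\xi_0$ contains a point outside $Z$ and outside the supports of $y^\sharp$ and $\eta$. Comparing the coefficients at this point and at $\xi_0$, we find that $\lambda=y_{\xi_0}$ satisfies
\[
\lambda\equiv1\pmod{\sqrt2}.
\]
In particular $\lambda\ne0$. By \eqref{eq:mass} we have $\sum_{\xi\notin Z}M(y_\xi)<\frac32k$. Therefore $y^\sharp$ is supported on the single orbit $G\xi_0$, so that it is determined by $\lambda$, and $M(\lambda)<\frac32$.

Siegel \cite[Theorem~III]{Sie45} showed that $\tr(\delta)\ge\frac32$ for every totally positive algebraic integer $\delta\ne1$. Hence $\lambda\bar\lambda=1$, and $\lambda$ is a root of unity by Kronecker's theorem. The only roots of unity congruent to $1$ modulo $\sqrt2$ are $\pm1$ and $\pm i$.
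\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unbounded}]
Suppose that $P(\OO_K)=m<\infty$, and let $s=s_1^2+\dots+s_m^2$ have length $m$ in $\OO_K$. Choose $p$ as above with $k\ge100(\tr(s)+16)$. By Lemma~\ref{lem:reduced}(2), all the $s_j$ lie in $E$. For each $a\in\{0,1,2,3,4\}$, write
\[
s+(\eta+a)^2=y_1^2+\dots+y_m^2,\qquad y_j\in\OO_K .
\]
Then $\sum M(y_j)\le\frac{101}{100}k$, and the left-hand side is not in $E$ by \eqref{eq:indep}. By Lemma~\ref{lem:reduced}(2), exactly one $y_j$ lies outside $E$, say $y_1$. We denote it by $y(a)$. Since $s$ has length $m$, we have
\begin{equation}\label{eq:pell}
y(a)^2-(\eta+a)^2=s-y_2^2-\dots-y_m^2\in E\setminus\{0\}.
\end{equation}
Squaring is additive modulo $2$, so $(y(a)-\eta-\gamma)^2\in2\OO_K$ for $\gamma=a+\sum_js_j+\sum_{j\ge2}y_j\in\OO_E$.

By Lemma~\ref{lem:reduced}(3), there are $a\ne a'$ with $y(a)^\sharp=y(a')^\sharp$. Then $y(a')=y(a)+b$ with $b\in E$. Subtracting the two relations \eqref{eq:pell} gives $b\,y(a)-(a'-a)\eta\in E$. As $\eta\notin E$, we have $b\ne0$, and so $y(a)=\beta(\eta+a)+\varepsilon$ with $\beta,\varepsilon\in E$. We substitute this into \eqref{eq:pell} and use \eqref{eq:indep} to find that $\beta^2=1$ and $\varepsilon=0$. But then the left-hand side of \eqref{eq:pell} is zero, a contradiction.
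\end{proof}

\subsection{Bounded degrees}

\begin{prop}\label{prop:bounded}
Let $K$ be an abelian field with $\sup_pD_p(K)<\infty$. Then $\log b_K(X)=o(X)$ as $X\to\infty$.
\end{prop}

Throughout this subsection, $K$ is as in the proposition. We regard $\Qab$ as a quadratic space with the form $M$. For a subgroup $\Lambda\subseteq\Qab$ and $\lambda>0$, put
\[
\Theta_\Lambda(\lambda)=\sum_{x\in\Lambda}e^{-\lambda M(x)}.
\]
If $\Lambda$ is finitely generated, then $\det\Lambda$ denotes its covolume in $\Lambda\otimes\R$. Our aim is to show that $\Theta_{\OO_K}(\lambda)$ is finite for every $\lambda>0$, and we do this by filtering $\OO_K$ by the conductor.

Let $V_N$ be the orthogonal complement of $\sum_{p\mid N}\Q(\zeta_{N/p})$ in $\Q(\zeta_N)$. By the normal basis theorem, the Galois module $V_N\otimes\CC$ is the sum of one eigenline for each primitive Dirichlet character modulo $N$. So $\Qab$ is the orthogonal sum of the $V_N$. The projection $\pi_N\colon\Qab\to V_N$ commutes with the Galois action, and therefore preserves $K$. We put
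\[
\Lambda_N=K\cap\pi_N(\Z[\zeta_N]).
\]

\begin{lem}\label{lem:filtration}
For every $\lambda>0$ we have $\Theta_{\OO_K}(\lambda)\le\prod_{N\ge1}\Theta_{\Lambda_N}(\lambda)$.
\end{lem}
\begin{proof}
Let $A_N=\OO_K\cap(V_1+\dots+V_N)$, and let $A_0=0$. These are finitely generated groups with union $\OO_K$. We first show that $\pi_N(A_N)\subseteq\Lambda_N$. For each prime power $p^a>1$, choose a complement $B_{p^a}$ of $\Z[\zeta_{p^{a-1}}]$ in $\Z[\zeta_{p^a}]$, and put $B_n=\bigotimes_{p^a\|n}B_{p^a}$. Then $\Z[\zeta_n]=\bigoplus_{d\mid n}B_d$. The map $\pi_n$ is injective on $B_n$ and vanishes on $B_d$ for $d<n$. Write a nonzero $x\in A_N$ as $\sum x_n$ with $x_n\in B_n$. If $n$ is the largest index with $x_n\ne0$, then $\pi_n(x)=\pi_n(x_n)\ne0$, so $n\le N$. Hence $\pi_N(x)=\pi_N(x_N)\in\Lambda_N$.

The nonempty fibres of $\pi_N\colon A_N\to\Lambda_N$ are cosets of $A_{N-1}$. By Poisson summation, the sum of a centred Gaussian over a translate of a lattice is at most its sum over the lattice itself. So the fibre over $v$ contributes at most $e^{-\lambda M(v)}\Theta_{A_{N-1}}(\lambda)$ to $\Theta_{A_N}(\lambda)$. Thus $\Theta_{A_N}\le\Theta_{A_{N-1}}\Theta_{\Lambda_N}$, and the lemma follows.
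\end{proof}

The next lemma is where we use the bound on $D_p(K)$. The argument is the usual one for bounding the Carmichael function from below; see \cite{EPS}.

\begin{lem}\label{lem:carmichael}
For every $A>0$ we have $h_N\ge(\log N)^A$ for all sufficiently large $N$.
\end{lem}
\begin{proof}
Let $D=\sup_pD_p(K)$ and $H=D!\,h_N$. If $p^a\|N$, then $\varphi(p^a)=h_{p^a}[K\cap\Q(\zeta_{p^a}):\Q]$ divides $H$. Hence $p-1\mid H$ and $p^a\le2H$. So $\log N\le\tau(H)\log(2H)$, where $\tau$ is the divisor function. The right-hand side is $O(h_N^\varepsilon)$ for every $\varepsilon>0$.
\end{proof}

\begin{lem}\label{lem:slope}
For all sufficiently large $N$, every sublattice $\Lambda\subseteq\Lambda_N$ of rank $r\ge1$ satisfies $(\det\Lambda)^{2/r}\ge(\log N)^4$.
\end{lem}
\begin{proof}
The group $G_N=(\Z/N\Z)^\times$ acts on $\Lambda_N$ by isometries. Among the nonzero sublattices of a Euclidean lattice, there is a unique largest one that minimises $(\det\Lambda)^{1/r}$; it is the first step of the canonical filtration \cite[Section~1]{Gra}. So we may assume that $\Lambda$ is stable under $G_N$. Note that
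\begin{equation}\label{eq:rank}
r\le[K\cap\Q(\zeta_N):\Q]=\varphi(N)/h_N .
\end{equation}

We transfer $\Lambda$ to the group algebra $\R[G_N]$, with the inner product for which the group elements are orthonormal. Let $e\in\Q[G_N]$ be the idempotent with $\chi(e)=1$ for the primitive characters $\chi$ and $\chi(e)=0$ for the others. It acts on $\Q(\zeta_N)$ as $\pi_N$. Let $f\in e\Q[G_N]$ have coefficients $f(a)$. The sum $\sum_af(a)\zeta_N^{ab}$ vanishes if $b$ is not coprime to $N$, so Parseval's identity on $\Z/N\Z$ gives
\[
M(f\zeta_N)=\frac N{\varphi(N)}\sum_af(a)^2\ge\sum_af(a)^2 .
\]
Since $\pi_N$ kills the imprimitive $N$-th roots of unity, the map $f\mapsto f\zeta_N$ is a $G_N$-isomorphism from $e\Z[G_N]$ onto $\pi_N(\Z[\zeta_N])$. We may thus regard $\Lambda$ as a sublattice of $e\Z[G_N]$, which can only decrease its determinant. Let $W$ be its real span, and let $\mathcal X$ be the set of characters that occur in $W\otimes\CC$. This is a set of $r$ primitive characters, stable under Galois conjugation.

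For $p\mid N$, the kernel of $G_N\to G_{N/p}$ is cyclic of order $n_p\in\{p-1,p\}$. Let $\sigma_p$ be a generator, and put $\Delta=\prod_{p\mid N}(1-\sigma_p)$. We have $\chi(\Delta)\ne0$ precisely when $\chi$ is primitive. Hence $\Delta e=\Delta$, and $\Delta\Lambda$ is a lattice of rank $r$ in $W\cap\Z[G_N]$.

As $W$ is stable under $G_N$, the orthogonal projections of the group elements to $W$ all have the same squared length. These squared lengths add up to $r$, so each equals $r/\varphi(N)$. The projections span $W$ and have integral inner products with $\Delta\Lambda$. Choosing $r$ independent ones and using Hadamard's inequality, we obtain
\begin{equation}\label{eq:hadamard}
\det\Lambda\cdot\prod_{\chi\in\mathcal X}|\chi(\Delta)|=\det(\Delta\Lambda)\ge\Bigl(\frac{\varphi(N)}r\Bigr)^{r/2}.
\end{equation}

It remains to bound the product. For any character $\chi$ of $G_N$, let $w(\chi)$ be the geometric mean of $|\chi'(\Delta)|^4$ over the Galois conjugates $\chi'$ of $\chi$. Let $\bar w$ be the average of $w$ over all characters. Then
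\[
\Bigl(\prod_{\chi\in\mathcal X}|\chi(\Delta)|^4\Bigr)^{1/r}=\Bigl(\prod_{\chi\in\mathcal X}w(\chi)\Bigr)^{1/r}\le\frac1r\sum_{\chi\in\mathcal X}w(\chi)\le\frac{\varphi(N)}r\,\bar w .
\]
Together with \eqref{eq:hadamard} and \eqref{eq:rank}, this gives
\begin{equation}\label{eq:slope}
(\det\Lambda)^{2/r}\ge\Bigl(\frac{\varphi(N)}{r\bar w}\Bigr)^{1/2}\ge\Bigl(\frac{h_N}{\bar w}\Bigr)^{1/2}.
\end{equation}

We have $w=\prod_{p\mid N}w_p$, where $w_p(\chi)$ is the geometric mean of $|1-\chi'(\sigma_p)|^4$. If the order of $\chi(\sigma_p)$ is a prime power $\ell^j>1$, then $w_p(\chi)=\ell^{4/\varphi(\ell^j)}$. Otherwise $w_p(\chi)\le1$. Since $\exp(x)\le1+6x$ for $0\le x\le4\log2$, the average of $w_p$ is at most
\[
1+\frac1{n_p}\sum_{\ell^j\mid n_p}\varphi(\ell^j)\cdot\frac{24\log\ell}{\varphi(\ell^j)}=1+\frac{24\log n_p}{n_p}\le1+\frac{24\log p}{p-1}.
\]
The subgroups $\langle\sigma_p\rangle$ form a direct product, so the values $\chi(\sigma_p)$ are independent when $\chi$ is chosen uniformly at random. Therefore
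\[
\bar w\le\exp\Bigl(24\sum_{p\mid N}\frac{\log p}{p-1}\Bigr)=O\bigl((\log N)^{24}\bigr).
\]
Here the primes $p\le\log N$ contribute at most $\log\log N+O(1)$ to the sum by Mertens' theorem, and the others contribute $O(1)$. The lemma now follows from \eqref{eq:slope} and Lemma~\ref{lem:carmichael} with $A=33$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
The reverse Minkowski theorem \cite[Theorem~1.2]{RS} states that if all sublattices of a lattice $\mathcal L\subset\R^n$ have determinant at least $1$, then
\[
\sum_{x\in\mathcal L}e^{-\pi t^2\|x\|^2}\le\frac32\qquad\text{for }t=10(\log n+2).
\]
Let $N$ be large and $\Lambda_N\ne0$. By Lemma~\ref{lem:slope}, the theorem applies to $\Lambda_N$ with the form $M/(\log N)^4$. The rank is at most $N$, so
\[
\sum_{0\ne x\in\Lambda_N}e^{-\lambda_NM(x)}\le\frac12,\qquad\text{where }\lambda_N=\frac{100\pi(\log N+2)^2}{(\log N)^4}.
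\]
Fix $\lambda>0$. For large $N$ we have $\lambda/\lambda_N\ge3\log N$. Raising each term to the power $\lambda/\lambda_N$, we get
\[
\Theta_{\Lambda_N}(\lambda)\le1+2^{-\lambda/\lambda_N}\le1+N^{-2}.
\]
So $\Theta_{\OO_K}(\lambda)<\infty$ by Lemma~\ref{lem:filtration}. As $b_K(X)\le e^{\lambda X}\Theta_{\OO_K}(\lambda)$ and $\lambda>0$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be a finite extension of the abelian field $K_0$. If $b_K(X)=\infty$ for some $X$, we apply Proposition~\ref{prop:many}. If $b_K$ is finite and $\sup_pD_p(K)=\infty$, we apply Proposition~\ref{prop:unbounded}. In the remaining case we have $\sup_pD_p(K_0)<\infty$. Then $\log b_{K_0}(X)=o(X)$ by Proposition~\ref{prop:bounded}, so $\log b_K(X)=o(X)$ by Lemma~\ref{lem:finite}, and Theorem~\ref{thm:growth} applies.
\end{proof}

\section{Open problems}

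Except in Theorem~\ref{thm:growth}, our arguments depend on expansions in roots of unity. They do not cover general abelian extensions of a number field other than $\Q$. Some hypothesis on the Galois group is necessary, and being prosolvable is not enough: in the maximal totally real pro-$2$ extension of $\Q$, every totally positive integer is a square. This leaves the following questions.

\begin{enumerate}
\item Is $P(\OO_K)=\infty$ for every totally real field $K$ that is an infinite abelian extension of a number field? What about nilpotent extensions of finite class?
\item Is there a totally real field $K$ of infinite degree with $P(\OO_K)<\infty$ and $\log b_K(X)=O(X)$? Such a field would show that Theorem~\ref{thm:growth} is sharp.
\item Let $K$ be an infinite real abelian field. Can a totally positive definite quadratic form over $K$ represent all sums of squares in $\OO_K$ with variables in $\OO_K$?
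\end{enumerate}

\begin{thebibliography}{DGMY25}

\bibitem[BDKM26]{BDKM}
J.~Bajpai, S.~Das, K.~S.~Kedlaya and J.~Mello.
\newblock On the classification of small cyclotomic integers.
\newblock arXiv:2609.05853, 2026.

\bibitem[Cas69]{Cas}
J.~W.~S.~Cassels.
\newblock On a conjecture of R.~M.~Robinson about sums of roots of unity.
\newblock \emph{J. Reine Angew. Math.}, 238:112--131, 1969.

\bibitem[Coh95]{Coh}
S.~D.~Cohen.
\newblock The group of translations and positive rational powers is free.
\newblock \emph{Quart. J. Math. Oxford Ser. (2)}, 46:21--93, 1995.

\bibitem[DGMY25]{DGMY}
N.~Daans, S.~Gajovi\'c, S.~H.~Man and P.~Yatsyna.
\newblock Pythagoras numbers for infinite algebraic fields.
\newblock arXiv:2502.11222, 2025.

\bibitem[DZ07]{DZ}
R.~Dvornicich and U.~Zannier.
\newblock Cyclotomic Diophantine problems (Hilbert irreducibility and invariant sets for polynomial maps).
\newblock \emph{Duke Math. J.}, 139:527--554, 2007.

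\bibitem[EPS91]{EPS}
P.~Erd\H{o}s, C.~Pomerance and E.~Schmutz.
\newblock Carmichael's lambda function.
\newblock \emph{Acta Arith.}, 58:363--385, 1991.

\bibitem[Gra84]{Gra}
D.~R.~Grayson.
\newblock Reduction theory using semistability.
\newblock \emph{Comment. Math. Helv.}, 59:600--634, 1984.

\bibitem[KY21]{KY}
V.~Kala and P.~Yatsyna.
\newblock Lifting problem for universal quadratic forms.
\newblock \emph{Adv. Math.}, 377:107497, 2021.

\bibitem[Lox72]{Lox}
J.~H.~Loxton.
\newblock On the maximum modulus of cyclotomic integers.
\newblock \emph{Acta Arith.}, 22:69--85, 1972.

\bibitem[Man65]{Man}
H.~B.~Mann.
\newblock On linear relations between roots of unity.
\newblock \emph{Mathematika}, 12:107--117, 1965.

\bibitem[RS24]{RS}
O.~Regev and N.~Stephens-Davidowitz.
\newblock A reverse Minkowski theorem.
\newblock \emph{Ann. of Math. (2)}, 199:1--49, 2024.

\bibitem[Sch80]{Sch}
R.~Scharlau.
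\newblock On the Pythagoras number of orders in totally real number fields.
\newblock \emph{J. Reine Angew. Math.}, 316:208--210, 1980.

\bibitem[Sie21]{Sie21}
C.~L.~Siegel.
\newblock Darstellung total positiver Zahlen durch Quadrate.
\newblock \emph{Math. Z.}, 11:246--275, 1921.

\bibitem[Sie45]{Sie45}
C.~L.~Siegel.
\newblock The trace of totally positive and real algebraic integers.
\newblock \emph{Ann. of Math. (2)}, 46:302--312, 1945.

\bibitem[Whi88]{Whi}
S.~White.
\newblock The group generated by $x\mapsto x+1$ and $x\mapsto x^p$ is free.
\newblock \emph{J. Algebra}, 118:408--422, 1988.

\end{thebibliography}

\end{document}
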